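\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\caseif}[2]{\smallskip\noindent\textbf{Case #1:} \emph{#2}}

\title{Counting the cone types of the classical affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
The reduced words of an affine Weyl group are recognized by an automaton whose states are the $(h+1)^n$ regions of the Shi arrangement. Outside type $\wt A$ this automaton is not minimal. The number of states of the minimal one is the number of cone types of the group, and it is also the size of the smallest Garside family of the associated Artin--Tits monoid. In types $\wt B_n$, $\wt C_n$ and $\wt D_n$ this number has been available only for small $n$, from computer calculations. We determine it for every $n$. In the spirit of the work of Bernardi and Levear on the regions and faces of the Shi arrangement, we identify one representative of each cone type by explicit conditions, and we count the representatives by marking and inclusion--exclusion. The result is a single sum in type $\wt C$, an explicit generating function in type $\wt B$, and a recurrence in type $\wt D$. In all three families the minimal automaton is smaller than the Shi automaton by a factor of order $n$.

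\tableofcontents

\section{Introduction}

A Coxeter group of finite rank has finitely many cone types, and their number measures how much must be remembered in order to decide whether a word is reduced. In this paper we compute that number for the three infinite families of affine Weyl groups in which it was not known. We begin by recalling the objects involved.

\subsection{Cone types}
Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $\ell$. The \emph{cone type} of $u\in W$ is
\[
T(u):=\{v\in W \mid \ell(uv)=\ell(u)+\ell(v)\}.
\]
We write $N(W)$ for the number of distinct cone types. It is finite by the work of Brink and Howlett \cite{BH93}. By the Myhill--Nerode theorem, it is the number of (accepting) states of the minimal automaton for the reduced words of $W$.

An element $v$ is a \emph{suffix} of $u$ if $\ell(u)=\ell(uv^{-1})+\ell(v)$. Our proofs rely on the following result of Parkinson and Yau.

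\begin{theorem}[{\cite[Thm.~1]{PY22}}]\label{thm:PY}
For each cone type $T$ there is a unique element $m_T$ of minimal length with $T(m_T)=T$. It is a suffix of every $u$ with $T(u)=T$.
\end{theorem}

Przytycki and Yau \cite{PrY24} proved that the elements $m_T^{-1}$ form the smallest \emph{Garside shadow} of $W$, that is, the smallest subset that contains $S$ and is closed under suffixes and under joins in the right weak order. This confirmed conjectures from \cite{HNW16,PY22}. The smallest Garside shadow lifts to the smallest Garside family of the Artin--Tits monoid of $W$ \cite{DDH15,DH16}. So $N(W)$ is also the size of that family.

\subsection{The Shi arrangement}
Suppose $W$ is the affine Weyl group of an irreducible root system of rank $n$ with Coxeter number $h$. Eriksson \cite{Eri94} and Headley \cite{Hea94} described an automaton for its reduced words whose states are the regions of the Shi arrangement. Shi \cite{Shi87} had shown that there are $(h+1)^n$ regions, so $N(W)\le (h+1)^n$.

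Equality holds in type $\wt A_n$ and fails in every other affine type \cite{HNW16,PY19}. For instance, the $25$ Shi regions of $\wt C_2$ give only $24$ cone types. Values of $N(W)$ in low rank have been found by computer, and there are algorithms for producing them; see \cite{DDH15,HNW16,PY22,Yau24,Mel26}. To our knowledge, neither a formula nor the order of growth of $N(W)$ was known for any of the families $\wt B_n$, $\wt C_n$, $\wt D_n$.

\subsection{Main results}
We obtain three results. The first is an explicit description of the elements $m_T$, and hence of the smallest Garside shadow, in types $\wt B_n$, $\wt C_n$ and $\wt D_n$ (Theorem~\ref{thm:walks}). The second is the exponential generating function of $N(W)$ in each family (Theorem~\ref{thm:gf}). In type $\wt C$ it gives
\begin{equation}\label{eq:C}
N(\wt C_n)=\sum_{k=0}^{n}(3k+2)\,\frac{n!}{(n-k)!}\,(2n+k+2)^{n-k-1}.
\end{equation}
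The third is that in each family $N(W)$ is asymptotic to a positive constant times $(2n)^{n-1}$ (Corollary~\ref{cor:asy}). Table~\ref{tab} lists the first values. We do not treat the five exceptional affine groups, each of which is a finite computation.

\begin{table}[ht]
\begin{tabular}{l|rrrrr}
$n$ & 2&3&4&5&6\\\hline
$N(\wt B_n)$ & &315&5789&137147&3982213\\
$N(\wt C_n)$ &24&317&5860&139457&4062598\\
$(2n+1)^n$ &25&343&6561&161051&4826809\\\hline
$N(\wt D_n)$ & & &2400&58965&1766232\\
$(2n-1)^n$ & & &2401&59049&1771561
\end{tabular}
\medskip
\caption{Numbers of cone types, with the numbers of Shi regions.}\label{tab}
\end{table}

The proof shares its use of canonical representatives with Levear's enumeration of the faces of the Shi arrangement \cite{Lev20}, which extends Bernardi's approach to regions \cite{Ber18}. There, each cell of a coarse decomposition is represented by the one cell of a finer decomposition from which no local move is possible. The representatives are recognized by conditions on adjacent labels, and are then counted through marked objects and Cayley trees. For us the fine cells are alcoves, the coarse cells are the classes of elements with a common cone type, and a move deletes the first letter of a reduced word without changing the cone type. Theorem~\ref{thm:PY} supplies the uniqueness of the representative. The work lies in deciding when a move is possible, which in types $\wt B$ and $\wt D$ depends on more than the adjacent entries, and in counting the result. The inclusion--exclusion in Lemma~\ref{lem:stretch} is a continuous form of the cluster method of Goulden and Jackson \cite{GJ79}.

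\section{From cone types to walks}\label{sec:results}

This section states the two main theorems. They are proved in Sections~\ref{sec:walks} and~\ref{sec:gf}.

\subsection{Coordinates}
We assume $n\ge2$ in type $\wt C$, $n\ge3$ in type $\wt B$, and $n\ge4$ in type $\wt D$. Consider the following arrangements in $\R^n$:
\begin{itemize}
\item $\cA_D$ consists of the hyperplanes $x_i\pm x_j=2\nu$, for $i<j$ and $\nu\in\Z$;
\item $\cA_B$ consists of $\cA_D$ and the hyperplanes $x_i=\nu$ for odd $\nu$;
\item $\cA_C$ consists of $\cA_D$ and the hyperplanes $x_i=\nu$ for all $\nu\in\Z$.
\end{itemize}
For $X\in\{B,C,D\}$, the reflections in $\cA_X$ generate the affine Weyl group $W$ of type $\wt X_n$. It acts simply transitively on the regions of $\cA_X$, which are called \emph{alcoves} \cite[Ch.~4]{Hum90}. Let $A$ be the alcove containing the simplex $\Delta:=\{0<x_1<\dots<x_n<1\}$, and let $S$ be the set of reflections in the walls of $A$. These are the \emph{inner walls} $x_k=x_{k+1}$ for $1\le k<n$, together with two \emph{end walls}:
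\[
\begin{array}{lll}
\text{type }\wt C: & x_1=0, & x_n=1;\\
\text{type }\wt B: & x_1+x_2=0, & x_n=1;\\
\text{type }\wt D: & x_1+x_2=0, & x_{n-1}+x_n=2.
\end{array}
\]
Let $\sigma_0$ be the map that replaces $x_1$ by $-x_1$, and $\sigma_1$ the map that replaces $x_n$ by $2-x_n$. In type $\wt B$ the map $\sigma_0$ preserves the arrangement and $A$, and in type $\wt D$ both maps do. The volume of $A$ is $1/n!$, $2/n!$, $4/n!$ in types $\wt C$, $\wt B$, $\wt D$ respectively.

A point is \emph{generic} if it lies on no hyperplane of $\cA_C$. A generic point $y$ is \emph{minimal} if $y\in m_TA$ for some cone type $T$. By Theorem~\ref{thm:PY}, $N(W)$ is the number of alcoves containing minimal points.

\subsection{Result for the representatives}
\begin{definition}
A \emph{walk} is a finite sequence of reals $(y_k)$ with $y_{k+1}>y_k-2$ for all $k$. A \emph{leap} of a walk is a pair of consecutive entries with $y_k>1$ and $y_{k+1}<0$. Thus a leap has the form
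\[
(y_k,y_{k+1})=(2-p,\,-q),\qquad 0<q<p<1.
\]
The leap is \emph{left-exposed} if $|y_i|>q$ for all $i<k$. It is \emph{right-exposed} if $|y_j-1|>1-p$ for all $j>k+1$.
\end{definition}

\begin{theorem}\label{thm:walks}
Let $y\in\R^n$ be generic.
\begin{enumerate}
\item[(C)] In type $\wt C_n$, the point $y$ is minimal if and only if it is a walk with $y_1>-1$ and $y_n<2$ that has no leap.
\item[(B)] In type $\wt B_n$, the set of minimal points is invariant under $\sigma_0$. A point with $y_1>0$ is minimal if and only if it is a walk with $y_n<3$, every leap is left-exposed, and $|y_i|>y_n-2$ for all $i<n$.
\item[(D)] In type $\wt D_n$, the set of minimal points is invariant under $\sigma_0$ and $\sigma_1$. A point with $y_1>0$ and $y_n<1$ is minimal if and only if it is a walk and every leap is left-exposed or right-exposed.
\end{enumerate}
Let $\cW^X_n$ be the set of walks described in part \textup{(X)}, including the restrictions on $y_1$ and $y_n$. Then $N(\wt X_n)=n!\operatorname{vol}\cW^X_n$.
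\end{theorem}

\begin{remark}
If we keep only the walk inequalities and the bounds on $y_1$ and $y_n$, we obtain a simplex of volume $(h+1)^n/n!$. This is Shi's count. The other conditions describe exactly what is lost in passing from Shi regions to cone types.
\end{remark}

\begin{example}
In type $\wt C_2$, the walks with a leap form the triangle $0<q<p<1$, of area $1/2$. Hence $N(\wt C_2)=25-1$. In type $\wt D_4$, a leap that is exposed on neither side must be $(y_2,y_3)$, and the walks with such a leap are given by $0<y_1<q<p<y_4<1$. They have volume $1/24$, so $N(\wt D_4)=2401-1$.
\end{example}

\subsection{Result for the generating functions}
Let $\tau=\tau(z)$ be the power series defined by $\tau=ze^{2\tau}$. Put
\[
c(t):=\frac{1}{e^{-t}-t}=\frac{e^t}{1-te^t},\qquad g(t):=(1-e^{-t})\,c(t)=\frac{e^t-1}{1-te^t}.
\]
Let $U(t)$ be the power series defined by
\begin{equation}\label{eq:U}
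U'(t)=c(t)\bigl(2U(t)-e^{-t}\bigr),\qquad U(0)=1.
\end{equation}
Let $R(m,M)$ be the power series defined by $R(m,m)=0$ and
\begin{equation}\label{eq:R}
\partial_MR(m,M)=2c(M-m)R(m,M)+g(M-m)\Bigl(U'(M)+\int_0^m\partial_MR(m',M)\,dm'\Bigr).
\end{equation}
We will see in Corollary~\ref{cor:count} that \eqref{eq:R} amounts to a recurrence for the coefficients of $R$, so that it has exactly one such solution.

\begin{theorem}\label{thm:gf}
We have $N(\wt X_n)=n!\,[z^n]\,F_X(\tau(z))$, where
\begin{align*}
F_C(t)&=e^tc(t),\\
F_B(t)&=e^tU(t)+\int_0^te^{2t-s}U(s)\,ds,\\
F_D(t)&=U(t)+\int_0^te^mR(m,t)\,dm.
\end{align*}
\end{theorem}

\section{Proof of the description of the representatives}\label{sec:walks}

We first express the local moves geometrically. We then introduce a supply of points which show that a move is impossible, and go through the walls of $A$ one at a time. Throughout, $y$ is a generic point.

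\subsection{Essential descents}
An \emph{inversion} of $y$ is a strict inequality that holds at $y$, fails on $A$, and defines a half-space bounded by a hyperplane of $\cA_X$. Let $Q(y)$ be the open polyhedron defined by all the inversions of $y$. Its closure $\Qb(y)$ is defined by the corresponding weak inequalities. A \emph{descent} of $y$ is a wall of $A$ that separates $y$ from $A$. A descent is \emph{essential} if it meets $\Qb(y)$.

The next lemma is a geometric form of the description of cone types by boundary roots in \cite{PY22}.

\begin{lemma}\label{lem:essential}
The point $y$ is minimal if and only if all of its descents are essential.
\end{lemma}

\begin{proof}
Let $y\in uA$. The length of an element $w$ is the number of hyperplanes separating $A$ from $wA$. Hence $v\in T(u)$ if and only if no hyperplane separates $uA$ from both $A$ and $uvA$, that is, if and only if $uvA\subset Q(y)$.

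The descents of $y$ are the walls $H$ whose reflection $s\in S$ satisfies $\ell(su)<\ell(u)$. For such a wall, let $Q^H\supseteq Q(y)$ be the polyhedron defined by all the inversions of $y$ except the one bounded by $H$. The reflection $s$ carries the inversions of $sy$ to exactly these inversions, so $Q^H=sQ(sy)$. Therefore $v\in T(su)$ if and only if $uvA\subset Q^H$. It follows that $T(u)\subseteq T(su)$, with equality if and only if $Q^H=Q(y)$.

We claim that $Q^H\ne Q(y)$ if and only if $H$ is essential. If $x\in Q^H\smallsetminus Q(y)$, then the segment from $y$ to $x$ meets $H$ at a point of $\Qb(y)$. Conversely, let $x\in H\cap\Qb(y)$, and let $x'$ be in the relative interior of the facet of $A$ on $H$. Any other inversion $f>0$ has $f(x)\ge0$ and $f(x')<0$, so $f(2x-x')>0$. Thus $2x-x'$ lies in $H\cap Q^H$, and so in $Q^H\smallsetminus Q(y)$.

Let $T=T(u)$. If some descent is not essential, then $T(su)=T$ for the corresponding $s$, and $u\ne m_T$. Conversely, suppose $u\neq m_T$. By Theorem~\ref{thm:PY}, $m_T$ is a proper suffix of $u$, so it is a suffix of $su$ for some $s$ with $\ell(su)<\ell(u)$. Repeated use of the inclusion above gives $T(u)\subseteq T(su)\subseteq T(m_T)=T(u)$. So the wall of $s$ is a descent that is not essential.
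\end{proof}

\subsection{Admissible functions}
Since $\Delta\subset A$, the inversions of $y$ are those inequalities in the following list that hold at $y$. Here $\nu$ is an integer.
\begin{enumerate}
\item[(I1)] $x_i-x_j>2\nu$, where $i<j$ and $\nu\ge0$, or $i>j$ and $\nu\ge1$.
\item[(I2)] $x_i+x_j<-2\nu$, where $\nu\ge0$.
\item[(I3)] $x_i+x_j>2\nu$, where $\nu\ge1$.
\end{enumerate}
In (I2) and (I3), the case $i=j$ occurs for all $\nu$ in type $\wt C$, for odd $\nu$ in type $\wt B$, and never in type $\wt D$.

\begin{definition}
A weakly increasing function $\varphi:\R\to\R$ is \emph{admissible} if
\[
\varphi(t)+\varphi(-t)\le0\quad\text{and}\quad\varphi(t)+\varphi(2-t)\ge2\qquad\text{for all }t.
\]
\end{definition}

If $\varphi$ is admissible, then so is its \emph{mirror} $t\mapsto1-\varphi(1-t)$, the two conditions being exchanged.

\begin{lemma}\label{lem:adm}
If $\varphi$ is admissible, then $\varphi(y):=(\varphi(y_1),\dots,\varphi(y_n))$ lies in $\Qb(y)$.
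\end{lemma}

\begin{proof}
We have $\varphi(t+2)\ge2-\varphi(-t)\ge\varphi(t)+2$, and so $\varphi(t+2\nu)\ge\varphi(t)+2\nu$ for $\nu\ge0$. This settles (I1). If $y_i+y_j<-2\nu$, then
\[
\varphi(y_i)+2\nu\le\varphi(-y_j)\le-\varphi(y_j),
\]
which settles (I2). If $y_i+y_j>2\nu$ with $\nu\ge1$, then
\[
\varphi(y_i)\ge\varphi(2-y_j)+2(\nu-1)\ge2\nu-\varphi(y_j),
\]
which settles (I3).
\end{proof}

For $-2<d\le0$, let $\psi_d$ be the odd function with
\[
\psi_d(t):=1+2\Bigl\lfloor\frac{t-d}{2}\Bigr\rfloor\qquad\text{for }t>0.
\]
For every integer $\nu\geq0$ it satisfies
\begin{equation}\label{eq:psi}
\psi_d(t)\ge2\nu+1\qquad\text{if }t>0\text{ and }t\ge2\nu+d.
\end{equation}
This function is admissible. Indeed, it is weakly increasing and odd, and it suffices to check the second condition for $t\ge1$. For $t<2$ both terms are at least $1$. For $t=2$ the sum is $\psi_d(2)\ge3$. For $t>2$ the sum is $\psi_d(t)-\psi_d(t-2)=2$.

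\subsection{The inner walls}
\begin{proposition}\label{prop:inner}
Suppose $y_k>y_{k+1}$. The descent $x_k=x_{k+1}$ is essential if and only if $y_k-y_{k+1}<2$ and one of the following holds:
\begin{enumerate}
\item $y_{k+1}>0$ or $y_k<1$;
\item the type is $\wt B$ or $\wt D$, and $(y_k,y_{k+1})$ is a left-exposed leap;
\item the type is $\wt D$, and $(y_k,y_{k+1})$ is a right-exposed leap.
\end{enumerate}
\end{proposition}

Here we use the words leap and exposed for the pair $(y_k,y_{k+1})$ whether or not the rest of $y$ is a walk.

\begin{proof}
If $y_k-y_{k+1}>2$, then $x_k-x_{k+1}\ge2$ on $\Qb(y)$, and the descent is not essential. Assume from now on that $y_k-y_{k+1}<2$.

\caseif{A}{Condition \textup{(1)} holds.}
If $y_{k+1}>0$, choose $d\in(-2,0]$ congruent to $y_{k+1}$ modulo $2$. Then $\psi_d$ is constant on $[y_{k+1},y_{k+1}+2)$. By Lemma~\ref{lem:adm}, $\psi_d(y)$ is a point of $\Qb(y)$ on the wall. If $y_k<1$, choose in the same way a function $\psi_d$ that is constant on $[1-y_k,1-y_{k+1}]$, and use its mirror.

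In the remaining cases $(y_k,y_{k+1})=(2-p,-q)$ is a leap.

\caseif{B}{Condition \textup{(2)} holds.}
Let $\varphi$ be equal to $-1$ on $[-q,q]$ and to $\psi_{-q}$ elsewhere. It is weakly increasing and satisfies $\varphi(t)+\varphi(-t)\le0$. For $|t|\le q$ we have $\varphi(2-t)\ge3$ by \eqref{eq:psi}. Hence $\varphi$ is admissible, and $\varphi(y)\in\Qb(y)$. Moreover $\varphi(y_k)=1$, because $q<2-p<2-q$, and $\varphi(y_{k+1})=-1$.

Let $x$ be obtained from $\varphi(y)$ by raising coordinate $k+1$ from $-1$ to $1$. Then $x$ is on the wall. Only two kinds of inversion can be violated by this change.
\begin{itemize}
\item Take (I1) with $j=k+1$, so that $y_i>2\nu-q$. If $\nu\ge1$, then $y_i>q$. If $\nu=0$, then $i\le k$, so $|y_i|>q$ because the leap is left-exposed, and again $y_i>q$. By \eqref{eq:psi} we get $x_i\ge2\nu+1$, as required.
\item Take (I2) with $j=k+1$. The case $i=j$ would force $\nu=0$, which occurs only in type $\wt C$. So $i\ne j$ and $y_i<q-2\nu$. If $\nu=0$, then $x_i\le-1$. If $\nu\ge1$, then $x_i=-\psi_{-q}(-y_i)\le-2\nu-1$. In both cases $x_i+1\le-2\nu$, as required.
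\end{itemize}
Thus $x\in\Qb(y)$, and the descent is essential.

\caseif{C}{Condition \textup{(3)} holds.}
The map $x\mapsto(1-x_n,\dots,1-x_1)$ preserves $\cA_D$ and $A$. It carries a right-exposed leap to a left-exposed leap, so Case B applies.

\caseif{D}{None of the three conditions holds.}
We claim that $x_{k+1}\le0$ and $x_k\ge1$ on $\Qb(y)$, so that the descent is not essential. In type $\wt C$, the inequality $x_{k+1}<0$ is an inversion. In the other types there is $i<k$ with $|y_i|<q$. Then $x_i-x_{k+1}>0$ and $x_i+x_{k+1}<0$ are inversions, and they give $x_{k+1}\le0$. In types $\wt B$ and $\wt C$, the inequality $x_k>1$ is an inversion. In type $\wt D$ there is $j>k+1$ with $p<y_j<2-p$. Then $x_k-x_j>0$ and $x_k+x_j>2$ are inversions, and they give $x_k\ge1$.
\end{proof}

\subsection{The end walls}
\begin{proposition}\label{prop:end}
In type $\wt C$, a descent $x_1=0$ is essential if and only if $y_1>-1$, and a descent $x_n=1$ is essential if and only if $y_n<2$. In type $\wt B$, a descent $x_n=1$ is essential if and only if $y_n<3$ and $|y_j|>y_n-2$ for all $j<n$.
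\end{proposition}

\begin{proof}
If $1<y_n<2$, then $\psi_0(y)$ is a point of $\Qb(y)$ with last coordinate $1$. If $-1<y_1<0$, then the mirror of $\psi_0$ gives a point of $\Qb(y)$ with first coordinate $0$. In type $\wt C$, the remaining descents are not essential because of the inversions $x_n>2$ and $x_1<-1$. In type $\wt B$, the inversion $x_n>3$ disposes of the case $y_n>3$.

It remains to treat type $\wt B$ with $y_n=2+q$ and $0<q<1$. If $|y_j|<q$ for some $j<n$, then $x_n-x_j>2$ and $x_n+x_j>2$ are inversions. Hence $x_n\ge2$ on $\Qb(y)$, and the descent is not essential.

Suppose instead that $|y_j|>q$ for all $j<n$. Let $x$ be obtained from $\psi_{-q}(y)$ by lowering the last coordinate from $3$ to $1$. The inversions that could be violated are $x_n>1$, whose weak form holds, and those of the form $x_n+\epsilon x_j>2\nu$ with $j<n$, $\epsilon=\pm1$ and $\nu\ge1$. For the latter we have $\epsilon y_j>2(\nu-1)-q$. This forces $\epsilon y_j>0$, by our assumption when $\nu=1$. Then \eqref{eq:psi} gives $\epsilon x_j\ge2\nu-1$. So $x\in\Qb(y)$, and the descent is essential.
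\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
By Lemma~\ref{lem:essential}, the set of minimal points is invariant under every isometry preserving $\cA_X$ and $A$. This proves the statements about $\sigma_0$ and $\sigma_1$.

Consider the wall $x_1+x_2=0$ in type $\wt B$ or $\wt D$. The map $\sigma_0$ carries it to $x_1=x_2$. Suppose $y$ is a walk with $y_1>0$ and that this wall is a descent of $y$. The first two entries of $\sigma_0y$ satisfy $-y_1<1$ and $-y_1-y_2<2$. So the descent is essential, by Proposition~\ref{prop:inner}(1). Symmetrically, in type $\wt D$, a descent $x_{n-1}+x_n=2$ of a walk with $y_n<1$ is always essential. The other walls are covered by Propositions~\ref{prop:inner} and~\ref{prop:end}, and Lemma~\ref{lem:essential} now gives (C), (B) and (D).

Finally, the minimal points have total volume $N(W)\operatorname{vol}A$. The set $\cW^X_n$ accounts for all of this volume in type $\wt C$, for half of it in type $\wt B$, and for a quarter of it in type $\wt D$. Hence $\operatorname{vol}\cW_n^X=N(W)/n!$.
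\end{proof}

\section{Proof of the generating functions}\label{sec:gf}

We now compute $\sum_n z^n\operatorname{vol}\cW^X_n$. The method is to cut a walk at its leaps, so we first count the pieces between leaps. All series are formal, integrals are taken term by term, and sets of measure zero are ignored. We use the following standard consequences of Lagrange inversion \cite[\S5.4]{Sta99}:
\begin{gather}
\frac{e^{x\tau}}{1-2\tau}=\sum_{n\ge0}(x+2n)^n\frac{z^n}{n!},\qquad
e^{x\tau}=\sum_{n\ge0}x(x+2n)^{n-1}\frac{z^n}{n!},\label{eq:lag1}\\
n!\,[z^n]\,\frac{\tau^k}{k!}=\binom{n-1}{k-1}(2n)^{n-k}\qquad(n,k\ge1).\label{eq:lag2}
\end{gather}

\subsection{Walks without leaps}
A \emph{walk from $\alpha$ to $\omega$} is a walk $(\alpha,y_1,\dots,y_n,\omega)$ with $n\ge0$. We call $y_1,\dots,y_n$ its \emph{interior entries}. Its \emph{weight} is $z^{n+1}\,dy_1\cdots dy_n$, with one factor $z$ for each step. By convention, the sequence $(\alpha,\omega)$ is counted even when $\omega-\alpha\le-2$. In our applications this convention will affect only the constant term of the final series.

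The walks from $\alpha$ to $\omega$ with $n\geq1$ interior entries form a simplex of volume $(\omega-\alpha+2n+2)^n/n!$, provided that $\omega-\alpha>-4$. By \eqref{eq:lag1} and the identity $ze^{2\tau}=\tau$, the total weight of all walks from $\alpha$ to $\omega$ is then
\begin{equation}\label{eq:free}
\kappa\,e^{\tau(\omega-\alpha)},\qquad\text{where }\kappa:=\frac{\tau}{1-2\tau}.
\end{equation}
We will also use the following identity for a leap $(2-p,-q)$:
\begin{equation}\label{eq:leap}
z\,e^{\tau((2-p)+q)}=\tau e^{-\tau(p-q)}.
\end{equation}

\begin{lemma}\label{lem:stretch}
Let $0\le m<M\le1$, let $\alpha\le2-m$, and let $\omega\ge-M$. Consider the walks from $\alpha$ to $\omega$ in which no interior entry lies in
\[
J:=(-m,m)\cup(M,2-M)
\]
and no two interior entries form a leap. Their total weight is
\[
\tau\,c\bigl(\tau(M-m)\bigr)\,e^{\tau(\omega-\alpha)}.
\]
\end{lemma}

\begin{proof}
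A \emph{defect} of a walk is either an interior entry in $J$, or a leap formed by two interior entries outside $J$. A leap $(2-p,-q)$ lies outside $J$ exactly when $m<q<p<M$. Distinct defects have no entry in common, and we want the walks with no defect. By inclusion--exclusion, we may count all walks with a marked set of defects, giving each mark the sign $-1$.

Cutting at $r$ marked defects leaves $r+1$ unrestricted walks. If $r\ge1$, each of them ends at a value greater than its starting value minus $2$. This is immediate when it starts at the end of a leap or ends at the start of a leap, since all starting values are at most $2$ and all final values are at least $-1$. Otherwise it follows from $J\subset(-m,2-M)$, $m<M$, $\alpha\le2-m$ and $\omega\ge-M$. So our convention is not used for these pieces, and each has the weight \eqref{eq:free}. For $r=0$ we apply \eqref{eq:free} directly, as $\omega-\alpha\ge-3$.

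The exponential factors telescope. Their product is $e^{\tau(\omega-\alpha)}$ times one factor $e^{\tau(2-p+q)}$ for each marked leap. Put $w:=M-m$. By \eqref{eq:leap}, the total weight of one marked defect is
\[
\lambda:=\int_Jdy+\iint_{m<q<p<M}\tau e^{-\tau(p-q)}\,dp\,dq=2(1-w)+w-\frac{1-e^{-\tau w}}{\tau}.
\]
The weight we want is therefore
\[
e^{\tau(\omega-\alpha)}\sum_{r\ge0}\kappa^{r+1}(-\lambda)^r=\frac{e^{\tau(\omega-\alpha)}}{\kappa^{-1}+\lambda}.
\]
Since $\kappa^{-1}=\tau^{-1}-2$, the denominator is $(e^{-\tau w}-\tau w)/\tau$.
\end{proof}

\subsection{Type $\wt C$}
The elements of $\cW^C_n$ are the sequences of interior entries of the walks from $1$ to $0$ counted in Lemma~\ref{lem:stretch} with $m=0$ and $M=1$. Dividing by $z$, we obtain
\[
z^{-1}\tau\, c(\tau)\,e^{-\tau}=e^{\tau}c(\tau)=F_C(\tau).
\]

\subsection{Type $\wt B$}
We have $c'(t)=(1+e^{-t})c(t)^2$. Using this, differentiation shows that $U$ is the unique power series solution of
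\begin{equation}\label{eq:Uint}
U(t)=c(t)\Bigl(e^{-t}+\int_0^t(1-e^{-s})U(s)\,ds\Bigr).
\end{equation}

For $0\le m<1$ and $\omega\ge0$, consider the walks $(y_1,\dots,y_n)$ such that $y_1>0$, $y_n<\omega+2$, all $|y_i|>m$, and all leaps are left-exposed. Let $K_m(\omega)$ be their total weight, where a walk of length $n$ has weight $z^{n+1}dy$ and the empty walk is included. We claim that
\begin{equation}\label{eq:K}
K_m(\omega)=\tau\,e^{\tau(\omega-1)}\,U\bigl(\tau(1-m)\bigr).
\end{equation}

Given that $|y_1|>m$, the condition $y_1>0$ is equivalent to $y_1>-m$. So the walks without leaps are counted by Lemma~\ref{lem:stretch} with $\alpha=2-m$ and $M=1$. Any other walk has a last leap $(2-p,-q)$, where $m<q<p<1$. The entries before this leap are counted by $K_q(2-p)$, and the entries after it by Lemma~\ref{lem:stretch} with $\alpha=-q$. Hence
\[
K_m(\omega)=\tau\,c\bigl(\tau(1-m)\bigr)\Bigl(e^{\tau(\omega-2+m)}+z\iint_{m<q<p<1}K_q(2-p)\,e^{\tau(\omega+q)}\,dp\,dq\Bigr).
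\]
This equation determines the coefficients of $K_m(\omega)$ recursively. Substitute \eqref{eq:K} on both sides, divide by $\tau e^{\tau(\omega-1)}$, and put $t=\tau(1-m)$. By \eqref{eq:leap}, the equation becomes
\[
U(t)=c(t)\Bigl(e^{-t}+\int_m^1\tau\bigl(1-e^{-\tau(1-q)}\bigr)U\bigl(\tau(1-q)\bigr)\,dq\Bigr),
\]
which is \eqref{eq:Uint}. This proves the claim.

The elements of $\cW_n^B$ with $y_n<2$ contribute $z^{-1}K_0(0)=e^\tau U(\tau)$. Those with $y_n=2+m$ for some $m\in(0,1)$ contribute
\[
\int_0^1K_m(2+m)\,dm=\int_0^\tau e^{2\tau-s}U(s)\,ds.
\]
The sum of the two contributions is $F_B(\tau)$.

\subsection{Type $\wt D$}
Here we mark the leaps as well. The indicator that a leap is exposed on some side equals the indicator for the left, plus the indicator for the right, minus their product. Accordingly, we count walks with $y_1>0$ and $y_n<1$ in which every leap carries one of the labels $\mathsf L$, $\mathsf R$, $\mathsf{LR}$. A leap whose label contains $\mathsf L$ must be left-exposed, and one whose label contains $\mathsf R$ must be right-exposed. Each label $\mathsf{LR}$ contributes the sign $-1$.

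Let the leaps be $(2-p_j,-q_j)$ for $j=1,\dots,r$, in order. The other entries form $r+1$ possibly empty \emph{stretches}, numbered $0,\dots,r$. For $0\le j\le r$ define:
\begin{itemize}
\item $m_j:=q_i$, where $i>j$ is the least index whose label contains $\mathsf L$, and $m_j:=0$ if there is none;
\item $M_j:=p_i$, where $i\le j$ is the greatest index whose label contains $\mathsf R$, and $M_j:=1$ if there is none.
\end{itemize}
The label $\mathsf L$ on leap $i$ requires that $q_j>q_i$ for all $j<i$, and that the earlier stretches avoid $(-q_i,q_i)$. The label $\mathsf R$ on leap $i$ requires that $p_j<p_i$ for all $j>i$, and that the later stretches avoid $(p_i,2-p_i)$. Together these requirements are equivalent to:
\begin{enumerate}
\item[(D1)] $m_j<q_j<p_j<M_{j-1}$ for $1\le j\le r$;
\item[(D2)] stretch $j$ avoids $(-m_j,m_j)\cup(M_j,2-M_j)$ for $0\le j\le r$.
\end{enumerate}
Under (D1) the sequence $(M_j)$ is weakly decreasing. Also $m_j<M_j$ for every $j$, because $m_j=q_i$ implies $m_j<M_{i-1}\le M_j$.

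Given (D2), the condition $y_1>0$ may be replaced by $y_1>-m_0$, and the condition $y_n<1$ by $y_n<2-M_r$. We may therefore regard the whole sequence as the interior of a walk from $2-m_0$ to $-M_r$. Lemma~\ref{lem:stretch} then applies to every stretch. Multiply the weights of the stretches and the leaps, use \eqref{eq:leap}, and divide by $z=\tau e^{-2\tau}$. We find that the generating function for the volumes of the sets $\cW_n^D$ is $G(\tau)$, where
\begin{equation}\label{eq:G}
G(t):=\sum_{r\ge0}\ \sum_{\text{labels}}\pm\,t^{2r}\int_{\text{(D1)}}e^{t(m_0-M_r)}\prod_{j=0}^rc\bigl(t(M_j-m_j)\bigr)\prod_{j=1}^re^{t(q_j-p_j)}\,dp\,dq.
\end{equation}

It remains to show that $G=F_D$. Rescale all the variables $p_j,q_j$ by $t$. Then $t$ disappears from the integrand and from the factor $t^{2r}$, and survives only as the value of $M_0$. Call this value $M$, and remove the factor $e^{m_0}$ from the integrand. In the resulting sum:
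\begin{itemize}
\item let $U_0(M)$ be the part in which no label contains $\mathsf L$;
\item let $R_0(m,M)$ be the density, at $m_0=m$, of the remaining part;
\item let $P(m,M):=U_0(M)+\int_0^mR_0(m',M)\,dm'$, which is the part with $m_0<m$.
\end{itemize}
Thus $G(t)=U_0(t)+\int_0^te^mR_0(m,t)\,dm$.

We decompose according to the first leap, writing $p=p_1$ and $q=q_1$. For $U_0$, either there is no leap, or the first leap has label $\mathsf R$, with $0<q<p<M$ and $M_1=p$. Integrating over $q$ gives
\[
U_0(M)=c(M)\Bigl(e^{-M}+\int_0^M(1-e^{-p})U_0(p)\,dp\Bigr).
\]
By \eqref{eq:Uint}, $U_0=U$. For $R_0$ we have $m<p<M$, and there are three cases.
\begin{itemize}
\item The label is $\mathsf L$. Then $q=m$, $m_1<m$ and $M_1=M$.
\item The label is $\mathsf R$. Then $m<q<p$, $m_1=m$ and $M_1=p$.
\item The label is $\mathsf{LR}$. Then $q=m$, $m_1<m$ and $M_1=p$.
\end{itemize}
Adding the three contributions, we get
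\[
\frac{R_0(m,M)}{c(M-m)}=\int_m^M\Bigl(e^{m-p}P(m,M)+(1-e^{m-p})R_0(m,p)-e^{m-p}P(m,p)\Bigr)dp.
\]
Read one leap at a time, this equation shows that $R_0$ is a power series in $m$ and $M$. It also gives $R_0(m,m)=0$.

Put $w=M-m$. The derivative of the right side with respect to $M$ is $(1-e^{-w})(\partial_MP+R_0)$. Since $c'=(1+e^{-w})c^2$, we obtain
\[
\partial_MR_0=(1+e^{-w})c(w)R_0+g(w)(\partial_MP+R_0)=2c(w)R_0+g(w)\,\partial_MP.
\]
This is \eqref{eq:R}. Hence $R_0=R$ and $G=F_D$, which completes the proof of Theorem~\ref{thm:gf}.

\section{Enumerative corollaries}

\subsection{Counting formulae}
Let $c_k$, $g_k$, $u_k$ and $f^X_k$ be the coefficients of $t^k/k!$ in $c$, $g$, $U$ and $F_X$.

\begin{corollary}\label{cor:count}
Formula \eqref{eq:C} holds, and for each $X\in\{B,C,D\}$,
\begin{equation}\label{eq:forest}
N(\wt X_n)=\sum_{k=1}^n\binom{n-1}{k-1}(2n)^{n-k}f^X_k.
\end{equation}
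In type $\wt D$ we have
\[
f_k^D=u_k+\sum_{a+b=k-1}\ \sum_{i=0}^a\binom ai\rho_{i,b},
\]
where the integers $\rho_{a,b}$, for $a,b\geq0$, are given by $\rho_{a,0}=0$ and
\begin{equation}\label{eq:rec}
\rho_{a,b+1}=\sum_{j=0}^b\binom bj\bigl(2c_j\,\rho_{a,b-j}+g_j\,\pi_{a,b-j}\bigr),\qquad
\pi_{a,b}:=u_{a+b+1}+\sum_{i=0}^{a-1}\rho_{i,a+b-i}.
\end{equation}
In particular, $N(\wt X_n)$ can be computed in $O(n^3)$ arithmetic operations.
\end{corollary}

\begin{proof}
Formula \eqref{eq:forest} follows from Theorem~\ref{thm:gf} and \eqref{eq:lag2}. In type $\wt C$ we have
\[
F_C(\tau)=\frac{e^{2\tau}}{1-\tau e^\tau}=\sum_{k\ge0}z^ke^{(3k+2)\tau},
\]
and \eqref{eq:C} follows from \eqref{eq:lag1}.

In type $\wt D$, write $R(m,m+w)=\sum\rho_{a,b}\frac{m^aw^b}{a!\,b!}$. The beta integral gives
\[
\int_0^m\frac{(m')^i}{i!}\,\frac{(m+w-m')^l}{l!}\,dm'=\sum_{b=0}^l\frac{m^{i+l-b+1}}{(i+l-b+1)!}\,\frac{w^b}{b!}.
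\]
So the expression in large parentheses in \eqref{eq:R} has coefficients $\pi_{a,b}$, and \eqref{eq:R} is equivalent to \eqref{eq:rec}. The right side of \eqref{eq:rec} involves only terms $\rho_{a',b'}$ with $a'+b'\le a+b$, so the solution exists and is unique. The formula for $f^D_k$ follows from the same integral with $w=0$.
\end{proof}

\begin{example}
The first coefficients are as follows. Substituting them in \eqref{eq:forest} gives Table~\ref{tab}.
\[
\begin{array}{c|rrrrrr}
k&1&2&3&4&5&6\\\hline
c_k&2&7&37&261&2301&24343\\
u_k&1&5&28&211&1960&21667\\
f^B_k&3&12&63&437&3867&41617\\
f^C_k&3&12&65&460&4057&42922\\
f^D_k&1&5&29&232&2285&26700
\end{array}
\]
\end{example}

\subsection{Asymptotics}
\begin{corollary}\label{cor:asy}
For each $X\in\{B,C,D\}$ we have $0<F_X'(1/2)<\infty$, and
\[
N(\wt X_n)\sim F'_X(1/2)\,(2n)^{n-1}\qquad\text{as }n\to\infty.
\]
Hence $N(\wt X_n)/(h+1)^n$ is asymptotic to a positive constant times $1/n$. In type $\wt C$ this constant is $\sqrt e\,(4+\sqrt e)/(2-\sqrt e)^2\approx75.5$.
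\end{corollary}

\begin{proof}
We first check that all $f_k^X\ge0$. The series $c$ and $g$ have nonnegative coefficients. So does $U$, because $(U-1)'=2c\,(U-1)+c+g$. This gives the claim for $F_C$. It gives the claim for $F_B$ after writing $e^{2t-s}=e^{2(t-s)}e^s$, and for $F_D$ by \eqref{eq:rec}. Moreover $f_1^X>0$.

Next let $\Omega=0.567\ldots$ be the positive root of $te^t=1$. We check that each $F_X$ converges for $|t|<\Omega$. The function $c$ is holomorphic in this disc, hence so is the solution $U$ of the linear equation \eqref{eq:U}. This covers $F_B$ and $F_C$.

For $F_D$ we use \eqref{eq:G}. On a compact subset of the disc, the integrand is bounded by $K^{r+1}$ for some constant $K$. There are $3^r$ labelings. In each of them, one of the letters $\mathsf L$, $\mathsf R$ occurs in at least $r/2$ labels, and (D1) forces the corresponding $q_j$, or the corresponding $p_j$, to decrease. So the domain has volume at most $1/\lceil r/2\rceil!$, and the series converges uniformly.

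Finally, \eqref{eq:forest} can be written as
\[
\frac{N(\wt X_n)}{(2n)^{n-1}}=\sum_{k=1}^n\frac{f_k^X}{2^{k-1}(k-1)!}\prod_{i=1}^{k-1}\Bigl(1-\frac in\Bigr).
\]
By monotone convergence this tends to $F'_X(1/2)$, which is finite because $1/2<\Omega$. The last two statements follow from $(2n\pm1)^n\sim e^{\pm1/2}(2n)^n$ and $F_C'(1/2)=2e(4+\sqrt e)/(2-\sqrt e)^2$.
\end{proof}

\section{Conclusions and questions}

Together with the known result in type $\wt A$, our formulae give the number of cone types for every infinite family of irreducible affine Weyl groups. We close with two directions that they suggest.

\subsection{Trees and patterns}
The factor $\binom{n-1}{k-1}(2n)^{n-k}$ in \eqref{eq:forest} counts forests of $k$ rooted trees on $n$ labeled vertices with edges in two colors. Such colored forests also encode the faces of the extended Shi arrangement in \cite{Lev20}. Our proof of \eqref{eq:forest} uses signs. Is there a direct bijection between cone types and these forests, with a structure counted by $f_k^X$ placed on the roots?

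In type $\wt D$, the forbidden configuration is a leap with a small entry somewhere before it and a large entry somewhere after it. It resembles the vincular pattern $1\text{-}32\text{-}4$, which belongs to a family studied by Elizalde \cite{Eli06}. We do not know whether $F_D$ has a closed form.

\subsection{Other root systems}
Lemma~\ref{lem:essential} holds, with the same proof, for every affine Weyl group. Our classification of the essential descents uses coordinates, however, and does not cover the exceptional types. It would be desirable to have a description in terms of the root system alone, and a formula for $N(W)$ as uniform as $(h+1)^n$.

\end{document}
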